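\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\cf}{L(Q^\mathrm{cf}_{\aleph_0})}
\newcommand{\K}{\mathbf{K}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill $\Box$\medskip}

\begin{document}
\title{An explicit universal theory and compact expandability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Casanovas and Shelah on the existence of universal theories. The same lemma yields their theorem that compact expandability does not imply expandability, now without the cofinality quantifier.
\end{abstract}

\section{Introduction}

This note gives new proofs of the two main results of Casanovas and Shelah in~\cite{CS}. Let $\kappa=2^{<\kappa}>\aleph_0$. The first result concerns $\cf$, the extension of first-order logic by a quantifier saying that a definable linear order has cofinality $\aleph_0$. It states that over every amalgamation base of size $<\kappa$ there is an existentially closed theory of size at most $\kappa$ which contains a renamed copy of each consistent extension of size at most $\kappa$ (Theorem~2.7 of~\cite{CS}). The second, which they deduce from the first, is that some dense linear order of cardinality $\kappa$ is compactly expandable but not expandable (Proposition~3.6 and Corollary~3.7). This answered a question of Casanovas~\cite{Cas95}. Their work relies on Shelah's theorem~\cite{Sh43} that $\cf$ is compact: every finitely satisfiable set of its sentences has a model.

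The proof in~\cite{CS} first establishes amalgamation, closure under unions and a L\"owenheim--Skolem property for existentially closed theories. It then builds a chain of such theories, separately for regular and singular $\kappa$, and obtains each embedding by a further recursion. Casanovas and Ziegler later gave a quicker proof~\cite{CZ1}. We have seen only the opening of their note, which again starts from amalgamation over existentially closed theories, and our comparison with it is limited to that point.

Here the universal theory and all the embeddings into it are defined outright. Given a theory with predicates $R_\alpha$ ($\alpha<\kappa$), we label $R_\alpha$ with the set of existential second-order facts that the theory asserts about $(R_\beta:\beta\leq\alpha)$. There are only $\kappa$ labels, and the union of \emph{all} the relabelled theories is consistent, by a finite induction. No property of existentially closed theories is used, and the cofinality of $\kappa$ plays no role. Existential closedness, which the statement also asks for, is added at the end by Henkin's method of witnesses.

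Gluing along a tree of initial segments is a known way to obtain universal objects; see for instance the remark on free amalgamation along a tree in Section~1 of~\cite{ShU}. Our point is that if the nodes record existential consequences, the initial segments need not be amalgamation bases.

Section~2 contains this construction and the first result. In Section~3 we obtain the second result within first-order logic. The idea of blocking expandability by a mismatch of cofinalities is taken from~\cite{CS}. Lemma~\ref{ends} is a special case of Shelah's theorems on $\cf$. Its proof lengthens one order while keeping a fixed set cofinal in another, as in the exposition~\cite{CZ2} of those theorems, but in our case Skolem hulls suffice and no types have to be omitted.

As in~\cite{CS}, vocabularies are relational; function symbols appear only inside the proof of Lemma~\ref{ends}. A theory $T$ is a set of sentences in a specified vocabulary $\tau(T)$, and its \emph{size} is $|\tau(T)|$. It is \emph{consistent} if each of its finite subsets has a model, and \emph{complete} if moreover it contains $\varphi$ or $\neg\varphi$ for each sentence $\varphi$ of its vocabulary. Throughout, $\kappa=2^{<\kappa}>\aleph_0$.

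\section{Universal theories}

The logic in this section may be either $\cf$ or first-order logic.

\begin{defi}
\begin{enumerate}
\item A theory $T'$ \emph{embeds in $T$ over $\tau$} if there is a one-to-one arity-preserving map $f:\tau(T')\to\tau(T)$, equal to the identity on $\tau$, such that $f(T')\subseteq T$. Here $f$ acts on sentences by renaming predicates.
\item Let $M$ be a $\tau$-structure. A theory $T$ with $\tau\subseteq\tau(T)$ is \emph{finitely satisfiable in $M$} if each finite subset of $T$ holds in some expansion of $M$.
\item An \emph{existential sentence} of vocabulary $\tau$ is an expression $\exists\overline X\,\psi(\overline X)$, with the usual second-order meaning, where $\overline X$ is a finite, possibly empty, tuple of distinct predicate variables and $\psi$ is a sentence of vocabulary $\tau\cup\overline X$.
\end{enumerate}
\end{defi}

Predicate variables come from a fixed countable stock with infinitely many of each arity. Hence there are $|\tau|+\aleph_0$ existential sentences of vocabulary $\tau$.

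\begin{lemma}\label{main}
Let $M$ be a $\tau$-structure, where $|\tau|<\kappa$. Among the theories of size $\leq\kappa$ which are finitely satisfiable in $M$, there is one, $U$, in which all of them embed over $\tau$.
\end{lemma}
\begin{proof}
Take distinct new predicates $R_\alpha$ ($\alpha<\kappa$), with $\kappa$ of each arity, and put $\tau_\alpha=\tau\cup\{R_\beta:\beta\leq\alpha\}$. Let $\mathcal F$ be the set of theories of vocabulary $\bigcup_{\alpha<\kappa}\tau_\alpha$ which are finitely satisfiable in $M$. Every theory under consideration embeds over $\tau$ in a member of $\mathcal F$, so it suffices to embed these.

For $E\in\mathcal F$, let $E[\alpha]$ be the set of existential sentences of vocabulary $\tau_\alpha$ which are logical consequences of some finite subset of $E$. For each $\alpha<\kappa$ and each set $p$ of existential sentences of vocabulary $\tau_\alpha$, take a new predicate $P_{\alpha,p}$ of the same arity as $R_\alpha$. Since $2^{|\tau_\alpha|+\aleph_0}\leq\kappa$, there are $\kappa$ such predicates. Together with $\tau$ they form the vocabulary of $U$. Let $f_E$ be the identity on $\tau$, and define
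\[
f_E(R_\alpha)=P_{\alpha,E[\alpha]},\qquad\qquad U=\bigcup_{E\in\mathcal F}f_E(E).
\]
Then $f_E$ embeds $E$ in $U$ over $\tau$. Since $E[\alpha]$ determines $E[\beta]$ for all $\beta\leq\alpha$,
\begin{equation}\label{agree}
\text{if $E[\alpha]=F[\alpha]$, then $f_E$ and $f_F$ agree on $\tau_\alpha$.}
\end{equation}

It remains to see that $U$ is finitely satisfiable in $M$. It is enough to prove this for unions of finitely many theories $f_E(E)$, and we use induction on their number, the empty union being trivial. Suppose that $V=\bigcup_{F\in\mathcal G}f_F(F)$ is finitely satisfiable in $M$, where $\mathcal G\subseteq\mathcal F$, and let $E\in\mathcal F$. Given a finite $\Sigma\subseteq V$ and a finite conjunction $\varphi$ of members of $E$, we need an expansion of $M$ satisfying both $\Sigma$ and $f_E(\varphi)$. Each of them holds in some expansion of $M$. If they share no predicate outside $\tau$, we combine the two expansions.

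Otherwise, let $\alpha$ be largest such that $f_E(R_\alpha)$ occurs in both. As it occurs in $V$, we have $E[\alpha]=F[\alpha]$ for some $F\in\mathcal G$. Let $\theta$ be obtained from $\varphi$ by existentially quantifying its predicates $R_\beta$ with $\beta>\alpha$. Then $\theta\in E[\alpha]=F[\alpha]$, so $\Delta\models\theta$ for some finite $\Delta\subseteq F$. By renaming and~(\ref{agree}),
\[
f_F(\Delta)\models f_F(\theta)\qquad\text{and}\qquad f_F(\theta)=f_E(\theta).
\]
The finite set $\Sigma\cup f_F(\Delta)\subseteq V$ holds in an expansion of $M$ to $\tau(U)$, and this expansion therefore satisfies $f_E(\theta)$. Reinterpret the predicates $f_E(R_\beta)$, $\beta>\alpha$, that occur in $f_E(\varphi)$ as witnesses for $f_E(\theta)$. This makes $f_E(\varphi)$ true. By the choice of $\alpha$ none of these predicates occurs in $\Sigma$, so $\Sigma$ remains true.
\end{proof}

To state the theorem we recall two notions from~\cite{CS}.

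\begin{defi}
\begin{enumerate}
\item A complete theory $T_\ast$ of size $<\kappa$ is an \emph{amalgamation base} if $T_1\cup T_2$ is consistent whenever $T_1,T_2$ are consistent extensions of $T_\ast$ of size $<\kappa$ with $\tau(T_1)\cap\tau(T_2)=\tau(T_\ast)$. (By completeness, $T_1\cap T_2=T_\ast$ is then automatic.)
\item A complete theory $T$ is \emph{existentially closed} if, whenever $T\cup\{\psi(\overline S)\}$ is consistent and $\overline S$ lists the predicates of $\psi$ outside $\tau(T)$, we have $\psi(\overline S')\in T$ for some tuple $\overline S'$ of distinct predicates of $\tau(T)$ with the same arities.
\end{enumerate}
\end{defi}

\begin{theorem}[Casanovas--Shelah]\label{universal}
Let $\kappa=2^{<\kappa}>\aleph_0$ and let $T_\ast$ be an amalgamation base of size $<\kappa$. There is an existentially closed $T\supseteq T_\ast$ of size $\leq\kappa$ such that every consistent $T'\supseteq T_\ast$ of size $\leq\kappa$ embeds in $T$ over $\tau(T_\ast)$.
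\end{theorem}
\begin{proof}
Put $\tau=\tau(T_\ast)$, and let $\Gamma$ be the set of existential sentences of vocabulary $\tau$ that hold in some model of $T_\ast$. Instantiate the predicate variables of each member of $\Gamma$ by new predicates of its own. Since $T_\ast$ is an amalgamation base, induction shows that it is consistent with any finite number of these instances. By compactness, some $\tau$-structure $M$ satisfies $\Gamma$.

Every consistent $T'\supseteq T_\ast$ is finitely satisfiable in $M$. Indeed, $T'$ has a model, so quantifying the predicates outside $\tau$ in a finite conjunction from $T'$ gives a member of $\Gamma$. Hence every such $T'$ of size $\leq\kappa$ embeds over $\tau$ in the consistent theory $U$ that Lemma~\ref{main} provides for $M$. Taking $T'=T_\ast$ gives $T_\ast\subseteq U$.

Any extension of $U$ has the same embedding property, so we finish by adding Henkin witnesses. Let $W$ consist of $\kappa$ new predicates of each arity, and list the existential sentences of vocabulary $\tau(U)\cup W$ as $\exists\overline X\,\psi_i(\overline X)$, $i<\kappa$. Start with $U$. At step $i$, fewer than $\kappa$ members of $W$ occur in $\psi_i$ or in the sentences added so far. Choose a tuple $\overline S_i$ of distinct other members of $W$, with the arities of $\overline X$, and add $\psi_i(\overline S_i)$ if this preserves consistency. The resulting theory $T$, of vocabulary $\tau(U)\cup W$, is consistent. If $T\cup\{\psi_i(\overline S)\}$ is consistent for new predicates $\overline S$, then renaming $\overline S$ as $\overline S_i$ shows that $\psi_i(\overline S_i)$ was added at step $i$. Thus $T$ is complete (the case of empty $\overline X$) and existentially closed.
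\end{proof}

\begin{remark}
The same proof gives the version for abstract logics in Remark~2.8 of~\cite{CS}. Suppose the logic is compact, has renaming and Boolean connectives, uses finitely many symbols in each sentence, and has at most $\mu$ sentences in each finite vocabulary, where $\aleph_0\leq\mu<\kappa$. One only has to replace $\aleph_0$ by $\mu$ when counting existential sentences. Lemma~\ref{main} does not use compactness.
\end{remark}

\section{Compact expandability}

From now on theories are first-order, and so is the part $\psi$ of an existential sentence. The following notions are due to Casanovas~\cite{Cas95}.

\begin{defi}
Let $N$ be an infinite structure of countable vocabulary $\tau$, and consider theories of size $\leq|N|$ whose vocabulary contains $\tau$. We call $N$ \emph{expandable} if every such theory consistent with $\mathrm{Th}(N)$ holds in an expansion of $N$. We call $N$ \emph{compactly expandable} if every such theory finitely satisfiable in $N$ holds in an expansion of $N$.
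\end{defi}

Let $\K$ be the class of dense linear orders without endpoints that have countable cofinality and uncountable coinitiality. It is nonempty: reverse $\omega_1$ and replace each point by a copy of $\mathbb Q$.

\begin{lemma}\label{ends}
Let $\Sigma$ be a theory of size $\leq\kappa$ whose vocabulary contains $<$. If each finite subset of $\Sigma$ holds in an expansion of some member of $\K$, then $\Sigma$ holds in an expansion of a member of $\K$ of cardinality $\kappa$.
\end{lemma}
\begin{proof}
Add a new unary predicate $C$, and then close the vocabulary under Skolem functions. Let $\Sigma^+$ consist of $\Sigma$, the axioms of dense linear order without endpoints, the Skolem axioms, the sentence ``$C$ is cofinal'' and, for every term $t(x,\overline y)$, the sentence
\begin{equation}\label{bound}
\forall\overline y\,\exists z\,\forall x\,\bigl(C(x)\rightarrow z<t(x,\overline y)\bigr).
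\end{equation}
This theory is consistent. Indeed, in a member of $\K$ we can interpret $C$ as a countable cofinal set, and then~(\ref{bound}) holds for any choice of Skolem functions, because countable sets have strict lower bounds.

Form an elementary chain of length $\omega_1$ of models of $\Sigma^+$ of cardinality $\kappa$, adding at each successor step a point below all earlier points. Its union $A_0$ has cardinality $\kappa$ and uncountable coinitiality. Given $A_n$, take an elementary extension with a point $c_n\in C$ above all of $A_n$, and let $A_{n+1}\succ A_n$ be the Skolem hull of $A_n\cup\{c_n\}$ in it. Each element of $A_{n+1}$ has the form $t(c_n,\overline a)$ with $\overline a$ in $A_n$. By elementarity it lies above the point $z\in A_n$ that~(\ref{bound}) provides for $\overline a$. So $A_n$ is coinitial in $A_{n+1}$.

In $A=\bigcup_{n<\omega}A_n$, therefore, $A_0$ is coinitial and $\{c_n:n<\omega\}$ is cofinal. Thus $A$ is a model of $\Sigma$ of cardinality $\kappa$ whose order belongs to $\K$.
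\end{proof}

\begin{prop}\label{order}
Some $N\in\K$ of cardinality $\kappa$ is compactly expandable.
\end{prop}
\begin{proof}
By Zorn's lemma there is a maximal set $\Gamma$ of existential sentences of vocabulary $\{<\}$ such that each finite subset of $\Gamma$ holds in some member of $\K$. Instantiating each sentence by new predicates of its own and applying Lemma~\ref{ends}, we get $M\in\K$ satisfying $\Gamma$. Let $U$ be given by Lemma~\ref{main} for $M$. By Lemma~\ref{ends} again, some $N\in\K$ of cardinality $\kappa$ has an expansion $N'\models U$.

Every theory $\Sigma$ of size $\leq\kappa$ that is finitely satisfiable in $M$ holds in an expansion of $N$: take an embedding $f$ of $\Sigma$ in $U$ over $\{<\}$, and interpret each predicate $R$ as $f(R)^{N'}$. In particular $N$ satisfies $\Gamma$. By maximality, every existential sentence true in $N$ belongs to $\Gamma$ and so is true in $M$. Hence a theory of size $\leq\kappa$ that is finitely satisfiable in $N$ is finitely satisfiable in $M$, and therefore holds in an expansion of $N$.
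\end{proof}

\begin{cor}[Casanovas--Shelah]
For every $\kappa=2^{<\kappa}>\aleph_0$, in particular for $\kappa=\beth_\omega$, some dense linear order without endpoints of cardinality $\kappa$ is compactly expandable and not expandable.
\end{cor}
\begin{proof}
Take $N$ from Proposition~\ref{order}. Since $N\equiv(\mathbb Q,<)$, the sentence ``$R$ is the graph of an order-reversing bijection'' is consistent with $\mathrm{Th}(N)$. It holds in no expansion of $N$, because the cofinality and the coinitiality of $N$ differ.
\end{proof}

\begin{remark}
Proposition~\ref{order} uses only that $\K$ is a nonempty class satisfying Lemma~\ref{ends}. By~\cite{Sh43}, a consistent $\cf$-theory of size $\leq\kappa$ with no finite models has a model of cardinality $\kappa$. If one grants this, $\K$ may be replaced by the class of models of any consistent $\cf$-theory of infinite linear orders. In particular the example can be given the pattern of cofinalities prescribed in Definition~3.3 of~\cite{CS}.
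\end{remark}

\end{document}
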